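\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\xvec}{\underline{x}}
\newcommand{\yvec}{\underline{y}}
\newcommand{\zvec}{\underline{z}}
\newcommand{\vvec}{\underline{v}}
\newcommand{\wvec}{\underline{w}}
\newcommand{\tvec}{\underline{t}}
\newcommand{\pvec}{\underline{p}}
\newcommand{\qvec}{\underline{q}}
\newcommand{\evec}{\underline{e}}
\newcommand{\ibar}{\bar{\imath}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
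\newcommand{\udimB}{\overline{\dim}_B}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Planar self-affine sets with non-invertible maps]{A short proof of the dimension theorem for planar self-affine sets with non-invertible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any and K\"ortv\'elyesi considered separated planar affine iterated function systems in which some maps have rank one. Their theorem says that the attractor has the affinity dimension for all choices of the kernels outside a set of codimension at least one, and that the dimension drops on a set of codimension one when the affinity dimension stays below one. We give a short proof of both statements. An elementary comparison of two matrix norms replaces the analysis of the affinity dimension in the original proof. We also close a gap in the construction of the exceptional parameters.
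\end{abstract}

\maketitle

\section{Introduction}

An affine iterated function system (IFS) is a finite family $\F=\{f_k(\xvec)=A_k\xvec+\tvec_k\}_{k\in K}$ of maps of $\R^d$ whose linear parts have Euclidean operator norm $\|A_k\|<1$. By Hutchinson \cite{Hutchinson}, exactly one non-empty compact set $\Lambda$ satisfies
\[
\Lambda=\bigcup_{k\in K}f_k(\Lambda).
\]
It is called the attractor, or the self-affine set, of $\F$. We write $\dim_H$, $\dim_B$ and $\udimB$ for the Hausdorff, box and upper box dimensions.

For similarities of the line, Hochman \cite{Hochman} proved that in a non-degenerate analytic one-parameter family the attractor has the expected dimension outside a zero-dimensional set of parameters. Proofs that only exact overlaps can lower the dimension on the line were recently announced by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}; we do not use these results. For invertible affine maps, Falconer \cite{Falconer} introduced the affinity dimension as an upper bound, and B\'ar\'any, Hochman and Rapaport \cite{BHR} showed that it is attained by strongly irreducible, separated planar systems. Non-invertible planar systems were studied by K\"aenm\"aki and Nissinen \cite{KN} and then by B\'ar\'any and K\"ortv\'elyesi \cite{BK}. Our aim is to give a simpler proof of the main theorem of \cite{BK}, whose setting we now describe.

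Let $K=I\cup J$ be a disjoint union of finite sets, with $m=\#J\geq1$. Fix a system $\F_{\mathrm{reg}}=\{f_i(\xvec)=A_i\xvec+\tvec_i\}_{i\in I}$ of invertible affine contractions of $\R^2$. For $j\in J$, fix $\rho_j\in(0,1)$, $\tvec_j\in\R^2$ and a vector $\vvec_j$ in the unit circle $\mathbb{S}^1$. Each parameter $\sw=(\wvec_j)_{j\in J}\in\T^m=(\mathbb{S}^1)^m$ gives rank one matrices $A_j=\rho_j\vvec_j\wvec_j^T$ and an IFS
\begin{equation}\label{eq:IFS}
\F_{\sw}=\F_{\mathrm{reg}}\cup\{f_j(\xvec)=\rho_j\langle\wvec_j,\xvec\rangle\vvec_j+\tvec_j\}_{j\in J},
\end{equation}
with attractor $\Lambda_{\sw}$.

If $\alpha_1(A)\geq\alpha_2(A)$ are the singular values of a $2\times2$ matrix $A$, put
\[
\varphi^t(A)=\begin{cases}
\alpha_1(A)^t=\|A\|^t&\text{for }0\leq t\leq1,\\
\alpha_1(A)\alpha_2(A)^{t-1}&\text{for }1<t\leq2,\\
|\det A|^{t/2}&\text{for }t>2.
\end{cases}
\]
The affinity dimension of $\F_{\sw}$ is
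\begin{equation}\label{eq:aff}
s(\F_{\sw})=\min\Big\{2,\ \inf\Big\{t\geq0:\sum_{n=1}^\infty\ \sum_{k_1,\dots,k_n\in K}\varphi^t(A_{k_1}\cdots A_{k_n})<\infty\Big\}\Big\}.
\end{equation}
The same formula with $I$ in place of $K$ defines $s_{\mathrm{reg}}$.

The family \eqref{eq:IFS} satisfies the \emph{convex separation condition uniformly} if, for some non-empty compact convex set $U\subset\R^2$, the sets
\[
U_k=\bigcup_{\sw\in\T^m}f_k(U),\qquad k\in K,
\]
are pairwise disjoint subsets of $U$. The system $\F_{\mathrm{reg}}$ is \emph{irreducible} if no line through the origin is invariant under all $A_i$, $i\in I$. This forces $I\neq\emptyset$, so $\F_{\sw}$ then has at least two maps.

\begin{theorem}[B\'ar\'any and K\"ortv\'elyesi]\label{thm:main}
Assume that $\F_{\mathrm{reg}}$ is irreducible, that $s_{\mathrm{reg}}<1$, and that the family \eqref{eq:IFS} satisfies the convex separation condition uniformly.
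\begin{enumerate}
\item\label{it:typical} For all $\sw$ outside a set $E_1\subseteq\T^m$ with $\dim_HE_1\leq m-1$,
\[
\dim_H(\Lambda_{\sw})=\dim_B(\Lambda_{\sw})=s(\F_{\sw}).
\]
\item\label{it:drop} If $\sup_{\sw}s(\F_{\sw})<1$, then for all $\sw$ in a non-empty set $E_2\subseteq\T^m$ with $\dim_HE_2=m-1$,
\[
\dim_H(\Lambda_{\sw})\leq\udimB(\Lambda_{\sw})<s(\F_{\sw}).
\]
\end{enumerate}
\end{theorem}

We keep the geometric ideas of \cite{BK}. The image of a rank one map is a line carrying self-similar subsets of $\Lambda_{\sw}$, convex separation makes Hochman's theorem applicable to them, and a common fixed point produces an exact overlap. As in \cite{BK}, part \eqref{it:typical} relies on Hochman's theorem together with the slicing theorem. These are the only substantial results we quote, and part \eqref{it:drop} needs neither.

The main simplification concerns the affinity dimension. The proof in \cite{BK} passes to the infinite system of first returns to a rank one map. It then identifies the critical exponent of that system and shows that it solves a Moran equation. This takes two inductions over $J$, continuity estimates for a family of series, and a result of Feng and K\"aenm\"aki \cite{FK} on equilibrium states; see \cite[Section~2]{BK}. We need none of these steps. For part \eqref{it:typical} we use all words of one fixed length, and for part \eqref{it:drop} we use the words avoiding one block. In both cases the link to the affinity dimension is Lemma~\ref{lem:norm}, which only says that two norms on a four-dimensional space are equivalent. In addition, Hochman's condition follows from a single observation about half-planes.

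For part \eqref{it:drop}, the overlapping maps must have non-zero linear part. The construction in \cite{BK} does not guarantee this (see Remark~\ref{rem:gap}), so we give one that does.

\section{Two estimates for the affinity dimension}

The assumptions of Theorem~\ref{thm:main} are in force from now on. Let $K^*=\bigcup_{n\geq0}K^n$ be the set of finite words. For $\ibar=k_1\cdots k_n$ write $A_{\ibar}=A_{k_1}\cdots A_{k_n}$ and $f_{\ibar}=f_{k_1}\circ\dots\circ f_{k_n}$; the empty word gives the identity. The dependence on $\sw$ is usually suppressed. Note that $\Lambda_{\sw}\subseteq U$. Every $U_k$ is compact and convex, since $U_i=f_i(U)$ for $i\in I$, while
\begin{equation}\label{eq:segment}
U_j=\{\tvec_j+x\vvec_j:|x|\leq\rho_jR\}\quad\text{for }j\in J,\qquad\text{where }R=\max_{\yvec\in U}\|\yvec\|.
\end{equation}

\emph{We fix one index $j\in J$ for the rest of the paper.} For $\ibar\in K^*$, the map $f_{j\ibar}$ sends the line $L=f_j(\R^2)=\tvec_j+\R\vvec_j$ into itself. Explicitly, $f_{j\ibar}(\tvec_j+x\vvec_j)=\tvec_j+g_{\ibar}(x)\vvec_j$, where
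\begin{equation}\label{eq:g}
g_{\ibar}(x)=\lambda_{\ibar}\,x+\rho_j\langle\wvec_j,f_{\ibar}(\tvec_j)\rangle
\quad\text{and}\quad
\lambda_{\ibar}=\rho_j\langle\wvec_j,A_{\ibar}\vvec_j\rangle.
\end{equation}
In terms of matrices,
\begin{equation}\label{eq:rankone}
A_jA_{\ibar}A_j=\lambda_{\ibar}A_j.
\end{equation}

The first lemma is a variant of a familiar consequence of irreducibility; compare Feng \cite[Proposition~2.8]{Feng} and \cite[Lemma~2.1]{BK}.

\begin{lemma}\label{lem:norm}
Let $\xvec,\yvec\in\R^2$ be non-zero, and let $\W\subseteq K^*$ be closed under attaching a letter of $I$ at either end of a word. Then there is $C>0$ such that
\[
\sum_{\ibar\in\W}\|A_{\ibar}\|^t\leq C\sum_{\ibar\in\W}|\langle\yvec,A_{\ibar}\xvec\rangle|^t\quad\text{for every }t\in(0,1].
\]
\end{lemma}

\begin{proof}
Choose $a,b\in I$ such that $A_a$ does not preserve the line $\R\xvec$ and $A_b$ does not preserve the line $\yvec^\perp$. Then $\{\xvec,A_a\xvec\}$ and $\{\yvec,A_b^T\yvec\}$ are bases of $\R^2$, so the maximum below is a norm on the space of $2\times2$ matrices $M$. Hence, for some $C_0\geq1$,
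\[
\|M\|\leq C_0\max\big\{|\langle\yvec,M\xvec\rangle|,\ |\langle\yvec,MA_a\xvec\rangle|,\ |\langle\yvec,A_bM\xvec\rangle|,\ |\langle\yvec,A_bMA_a\xvec\rangle|\big\}.
\]
Take $M=A_{\ibar}$, raise to the power $t$, and sum over $\ibar\in\W$. The four maps sending $\ibar$ to $\ibar$, $\ibar a$, $b\ibar$ and $b\ibar a$ are injections of $\W$ into itself, so $C=4C_0$ works.
\end{proof}

The second lemma is Falconer's upper bound \cite{Falconer}, extended to non-invertible maps in \cite{KN}. We include the usual covering argument.

\begin{lemma}\label{lem:cover}
Let $\{f_k\}_{k\in K}$ be any planar affine IFS, with attractor $\Lambda$, and let $t\in(0,2]$. If $Z=\sum_{\ibar\in K^*}\varphi^t(A_{\ibar})$ is finite, then $\udimB(\Lambda)\leq t$.
\end{lemma}

\begin{proof}
Let $\Lambda$ lie in a disc of diameter $D$, let $d=\lceil t\rceil$, and let $0<r<1$. The sets $f_{\ibar k}(\Lambda)$ with $\ibar\in K^*$, $k\in K$ and $\alpha_d(A_{\ibar k})\leq r<\alpha_d(A_{\ibar})$ cover $\Lambda$. Such a set lies in one square of side $Dr$ if $d=1$, and in $\lceil\alpha_1(A_{\ibar})/r\rceil$ such squares if $d=2$. In both cases the number of squares is at most $2r^{-t}\varphi^t(A_{\ibar})$. Thus at most $2(\#K)Zr^{-t}$ squares of side $Dr$ cover $\Lambda$.
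\end{proof}

For $t>1$, only words in $I^*$ contribute to the series in \eqref{eq:aff}, and it converges because $s_{\mathrm{reg}}<1$. Together with Lemma~\ref{lem:cover}, this gives
\begin{equation}\label{eq:upper}
\udimB(\Lambda_{\sw})\leq s(\F_{\sw})\leq1\quad\text{for every }\sw\in\T^m.
\end{equation}

\section{Lower bound for typical parameters}

The goal of this section is the following statement about the ratios in \eqref{eq:g}.

\begin{proposition}\label{prop:level}
There is a set $E_1\subseteq\T^m$ with $\dim_HE_1\leq m-1$ such that, if $\sw\notin E_1$ and $\dim_H(\Lambda_{\sw})<t<1$, then
\[
\sum_{\ibar\in K^n}|\lambda_{\ibar}|^t\leq1\quad\text{for every }n\geq0.
\]
\end{proposition}

We deduce the first part of the theorem before proving the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:typical}]
Let $\sw\notin E_1$. By \eqref{eq:upper}, it suffices to rule out the existence of $t,t'$ with $\dim_H(\Lambda_{\sw})<t<t'<s(\F_{\sw})\leq1$. Put $\gamma=\max_{k\in K}\|A_k\|<1$, so that $|\lambda_{\ibar}|\leq\gamma^n$ for $\ibar\in K^n$. For such $t,t'$, Lemma~\ref{lem:norm} with $\W=K^*$, $\xvec=\vvec_j$, $\yvec=\rho_j\wvec_j$ and Proposition~\ref{prop:level} give
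\[
\sum_{\ibar\in K^*}\|A_{\ibar}\|^{t'}\leq C\sum_{n=0}^\infty\sum_{\ibar\in K^n}|\lambda_{\ibar}|^{t'}\leq C\sum_{n=0}^\infty\gamma^{n(t'-t)}<\infty.
\]
Hence $s(\F_{\sw})\leq t'$, a contradiction.
\end{proof}

\subsection{Hochman's theorem for parametrized families}

Call a line or a non-trivial segment in $\R^m$ \emph{oblique} if no coordinate is constant on it.

Let $\Omega\subseteq\R^m$ be open and let $W$ be a non-empty finite set. For $u\in W$, let $\lambda_u\colon\Omega\to(-1,1)\setminus\{0\}$ and $a_u\colon\Omega\to\R$ be real analytic. For $\theta\in\Omega$, consider the IFS $\{g_u^\theta(x)=\lambda_u(\theta)x+a_u(\theta)\}_{u\in W}$ on $\R$. Its attractor $\Gamma_\theta$ is the image of $W^{\N}$ under $\pi_\theta(\omega)=\lim_ng^\theta_{\omega_1\cdots\omega_n}(0)$. Its similarity dimension $s_W(\theta)$ is defined by $\sum_{u\in W}|\lambda_u(\theta)|^{s_W(\theta)}=1$.

\begin{theorem}[Hochman]\label{thm:hochman}
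Suppose that, for all distinct $\omega,\tau\in W^{\N}$, the function $\theta\mapsto\pi_\theta(\omega)-\pi_\theta(\tau)$ vanishes identically on no oblique segment in $\Omega$. Then
\[
\dim_H(\Gamma_\theta)=\min\{1,s_W(\theta)\}
\]
for all $\theta\in\Omega$ outside a set of Hausdorff dimension at most $m-1$.
\end{theorem}

This is a special case of \cite[Theorem~1.10]{HochmanRd}. It also follows directly from the two results used in \cite{BK}, as we now recall. The case $\#W=1$ is trivial. Otherwise, by \cite[Theorem~1.7]{Hochman}, the formula holds outside the Borel set
\[
E=\bigcap_{k\geq2}\ \bigcup_{N\geq1}\ \bigcap_{n>N}\ \bigcup_{\omega\neq\tau\in W^n}\big\{\theta\in\Omega:|g^\theta_\omega(0)-g^\theta_\tau(0)|<k^{-n}\big\}.
\]
By the one-parameter theorem \cite[Theorem~1.8]{Hochman}, $\dim_H(E\cap\ell)=0$ for every compact segment $\ell\subset\Omega$ on which none of the functions $\pi_\theta(\omega)-\pi_\theta(\tau)$, $\omega\neq\tau$, vanishes identically. So $E$ meets every oblique line in a set of dimension zero. By the slicing theorem \cite[Theorem~10.10 and Chapter~8]{Mattila}, if a Borel set in $\R^m$ has dimension greater than $m-1$, then in almost every direction some line meets it in a set of positive dimension. Almost every direction is oblique, so $\dim_HE\leq m-1$.

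\subsection{Checking the non-degeneracy condition}

We parametrize $\T^m$ by $\theta=(\theta_k)_{k\in J}\in\R^m$, setting $\wvec_k=(\cos\theta_k,\sin\theta_k)^T$. The point of the attractor coded by $\omega\in K^{\N}$ is
\begin{equation}\label{eq:Pi}
\Pi_\theta(\omega)=\sum_{n=1}^\infty A_{\omega_1\cdots\omega_{n-1}}\tvec_{\omega_n}\in U_{\omega_1}.
\end{equation}
The matrices $A_k$ are entire functions of $\theta$, and their norms stay below a constant less than $1$ when the imaginary part of $\theta$ is small. The series converges uniformly there, so $\Pi_\theta(\omega)$ is real analytic in $\theta$.

\begin{lemma}\label{lem:nondeg}
Let $\omega,\tau\in K^{\N}$ be distinct and let $\ell\subseteq\R^m$ be an oblique line. Then the zeros of $\theta\mapsto\Pi_\theta(\omega)-\Pi_\theta(\tau)$ on $\ell$ are isolated.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the class of products $\phi\zvec$, where $\phi\colon\ell\to\R$ is analytic and not identically zero, and $\zvec\colon\ell\to\R^2$ is analytic with values in some open half-plane $\{\xvec:\langle\evec,\xvec\rangle>0\}$, $\evec\in\mathbb{S}^1$. Functions in $\mathcal{C}$ have isolated zeros.

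The class $\mathcal{C}$ is preserved by multiplication by each $A_k$. For $k\in I$ this holds because $A_k$ maps half-planes onto half-planes. For $k\in J$ we have
\[
A_k(\phi\zvec)=\big(\rho_k\,\phi\,\langle\wvec_k,\zvec\rangle\big)\,\vvec_k.
\]
Since $\ell$ is oblique, $\wvec_k=\evec$ at some point of $\ell$, and there $\langle\wvec_k,\zvec\rangle>0$. Thus the scalar factor is a product of analytic functions none of which is identically zero, and the constant $\vvec_k$ serves as the new $\zvec$.

Now write $\omega=\ibar\omega'$ and $\tau=\ibar\tau'$ with $\omega'_1\neq\tau'_1$. The disjoint compact convex sets $U_{\omega_1'}$ and $U_{\tau_1'}$ are strictly separated by a line. By \eqref{eq:Pi}, the function $\zvec=\Pi_\theta(\omega')-\Pi_\theta(\tau')$ therefore belongs to $\mathcal{C}$, and so does $\Pi_\theta(\omega)-\Pi_\theta(\tau)=A_{\ibar}\zvec$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
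For $n\geq0$ and $\emptyset\neq W\subseteq K^n$, consider the system $\{g_{\ibar}\}_{\ibar\in W}$ from \eqref{eq:g} on the open parameter set
\[
\Omega_W=\{\theta\in\R^m:\lambda_{\ibar}(\theta)\neq0\text{ for all }\ibar\in W\}.
\]
Its coefficients are analytic, and
\[
\tvec_j+\pi_\theta(\ibar_1,\ibar_2,\dots)\,\vvec_j=\Pi_\theta(j\ibar_1j\ibar_2\cdots).
\]
In particular, $\Lambda_{\sw}$ contains an isometric copy of $\Gamma_\theta$. All words in $W$ have the same length, so distinct elements of $W^{\N}$ give distinct sequences $j\ibar_1j\ibar_2\cdots$. By Lemma~\ref{lem:nondeg}, Theorem~\ref{thm:hochman} applies; let $E_W\subseteq\Omega_W$ be its exceptional set. Define $E_1$ as the image in $\T^m$ of the union of these countably many sets. Then $\dim_HE_1\leq m-1$.

Let $\sw\notin E_1$ correspond to $\theta$, and let $\dim_H(\Lambda_{\sw})<t<1$. Given $n$, take $W=\{\ibar\in K^n:\lambda_{\ibar}(\theta)\neq0\}$, which we may assume is non-empty. Then $\theta\in\Omega_W\setminus E_W$, so
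\[
\min\{1,s_W(\theta)\}=\dim_H(\Gamma_\theta)\leq\dim_H(\Lambda_{\sw})<t<1.
\]
Hence $s_W(\theta)<t$, which gives the required inequality.
\end{proof}

\section{Parameters with a dimension drop}

We first construct an exact overlap between non-constant maps. Here $i^n$ denotes the letter $i$ repeated $n$ times.

\begin{lemma}\label{lem:overlap}
There are $i\in I$, $n\geq1$ and $\wvec_j\in\mathbb{S}^1$ such that the words $\abar=jji^nj$ and $\bbar=ji^njj$ satisfy $f_{\abar}=f_{\bbar}$ and $A_{\bbar}=cA_j$ with $c\neq0$.
\end{lemma}

\begin{proof}
By irreducibility, choose $i\in I$ with $A_i\vvec_j$ not parallel to $\vvec_j$. Then $L\cap f_i(L)$ is a single point. We claim that some iterate $h=f_i^n$, $n\geq1$, satisfies
\begin{equation}\label{eq:h}
h(\tvec_j)\notin L\quad\text{and}\quad\tvec_j\notin h(L).
\end{equation}
The fixed point $\qvec\in U_i$ of $f_i$ differs from $\tvec_j\in U_j$. If $\qvec\in L$, then $L\cap f_i(L)=\{\qvec\}$ and $n=1$ works. If $\qvec\notin L$, then $f_i^n(\tvec_j)\notin L$ for all large $n$. The distinct points $f_i^{-n}(\tvec_j)$ cannot lie in $L$ for all large $n$, since they would then lie in $L\cap f_i(L)$. This proves the claim.

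Call $\pvec\in U_j$ \emph{bad} if $h(\pvec)\in L$ or $\pvec\in h(L)$, that is, if $\{\pvec,h(\pvec)\}$ meets $L\cap h(L)$. These pairs are disjoint for different $\pvec$, because $h$ is injective and $h(U_j)\subseteq U_i$ misses $U_j$. By \eqref{eq:h}, the lines $L$ and $h(L)$ are distinct. So there is at most one bad point, and by \eqref{eq:h} it is not the midpoint $\tvec_j$ of the segment $U_j$. Let $S$ be a closed half of $U_j$ containing no bad point.

For $\pvec\in S$, let $\evec(\pvec)$ be a unit vector orthogonal to $h(\pvec)-\pvec\neq\underline{0}$, chosen continuously. By \eqref{eq:segment}, the function
\[
\pvec\mapsto\|\pvec-\tvec_j\|-\rho_j|\langle\evec(\pvec),\pvec\rangle|
\]
is non-positive at $\tvec_j$ and non-negative at the other endpoint of $S$. Take a zero $\pvec\in S$, and choose the sign in $\wvec_j=\pm\evec(\pvec)$ so that $\pvec-\tvec_j=\rho_j\langle\wvec_j,\pvec\rangle\vvec_j$. Then
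\[
f_j(h(\pvec))=f_j(\pvec)=\pvec.
\]
Affine maps of a line with a common fixed point commute. Thus $f_j$ and $f_j\circ h$ commute on $L=f_j(\R^2)$, which says that $f_{\abar}=f_{\bbar}$.

By \eqref{eq:rankone}, $A_{\bbar}=cA_j$ with $c=\rho_j^2\langle\wvec_j,A_i^n\vvec_j\rangle\langle\wvec_j,\vvec_j\rangle$. As $\pvec$ is not bad, $h(\pvec)-\pvec$ is parallel to neither $\vvec_j$ nor $A_i^n\vvec_j$, the directions of $L$ and $h(L)$. Hence $c\neq0$.
\end{proof}

It remains to see that forbidding the block $\bbar$ lowers the critical exponent. We do this by inserting $\bbar$ between words that avoid it, a device known from the study of growth tightness of groups; see \cite{Sambusetti,ACT}. For invertible matrices, the related strict monotonicity of the affinity dimension is treated through equilibrium states by K\"aenm\"aki and Morris \cite{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:drop}]
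Take $i$, $\abar$, $\bbar$, $c$ and $\wvec_j$ from Lemma~\ref{lem:overlap}. Let $E_2$ be the set of all parameters whose $j$th coordinate is this $\wvec_j$, so that $\dim_HE_2=m-1$. The conclusion of the lemma holds throughout $E_2$, as it involves only $f_i$ and $f_j$. Fix $\sw\in E_2$ and write $s=s(\F_{\sw})<1$.

Let $\W\subset K^*$ be the set of words that do not contain $\bbar$ as a block of consecutive letters. For $\ibar\in\W$, the word $\ibar i\bbar$ contains $\bbar$ only as its suffix. Indeed, $\bbar$ ends in $jj$, and every occurrence of $jj$ in $\ibar i\bbar$ other than the final one lies inside $\ibar$. Consequently, for each $k\geq1$, the words
\[
j\,(\ibar_1i\bbar)\,(\ibar_2i\bbar)\cdots(\ibar_ki\bbar),\qquad\ibar_1,\dots,\ibar_k\in\W,
\]
are distinct: after deleting the initial $j$, one recovers the brackets by repeatedly cutting after the first occurrence of $\bbar$. By \eqref{eq:rankone}, the matrix of such a word is $(c\lambda_{\ibar_1i})\cdots(c\lambda_{\ibar_ki})A_j$. Hence, for $t\in(s,1]$ and every $k$,
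\[
\rho_j^t\Big(\sum_{\ibar\in\W}|c\lambda_{\ibar i}|^t\Big)^k\leq\sum_{\ibar\in K^*}\|A_{\ibar}\|^t<\infty,
\]
and so $\sum_{\ibar\in\W}|c\lambda_{\ibar i}|^t\leq1$.

Since $\bbar$ begins and ends with $j$, Lemma~\ref{lem:norm} applies to $\W$. With $\xvec=A_i\vvec_j$ and $\yvec=c\rho_j\wvec_j$, it gives
\[
\sum_{\ibar\in\W}\|A_{\ibar}\|^t\leq C\quad\text{for every }t\in(s,1].
\]
Now let $t\searrow s$. The set $\W$ contains the infinitely many words of $I^*$, whose matrices are non-zero, so $s>0$. By monotone convergence, the series also converges at $t=s$. Thus $\sum_{\ibar\in\W\cap K^N}\|A_{\ibar}\|^s<1$ for some $N\geq1$. This sum has finitely many terms, so
\begin{equation}\label{eq:small}
\sum_{\ibar\in\W\cap K^N}\|A_{\ibar}\|^{t}<1\quad\text{for some }t\in(0,s).
\end{equation}

Order $K$ so that $j$ precedes $i$. Among the words of length $N$ representing a given map, the lexicographically first lies in $\W$, because replacing $\bbar$ by $\abar$ gives an earlier word with the same map. Therefore $\{f_{\ibar}\}_{\ibar\in\W\cap K^N}$ consists of the same maps as $\{f_{\ibar}\}_{\ibar\in K^N}$, and its attractor is $\Lambda_{\sw}$. By \eqref{eq:small} and submultiplicativity of the norm, Lemma~\ref{lem:cover} applies to this IFS and yields $\udimB(\Lambda_{\sw})\leq t<s$.
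\end{proof}

\begin{remark}\label{rem:gap}
In \cite[Lemma~4.1]{BK}, the identity $f_{jji}=f_{jij}$ is inferred from a common fixed point of $f_j$ and $f_{ji}$. In general it holds only on $L$, and both sides may be constant there. For example, let $I=\{i\}$, $J=\{j\}$, let $U$ be the closed unit disc, and put
\[
f_i(\xvec)=\frac1{10}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\xvec+\begin{pmatrix}0\\1/2\end{pmatrix},
\qquad
f_j(\xvec)=\frac{\langle\wvec_j,\xvec\rangle}{10}\begin{pmatrix}1\\0\end{pmatrix}.
\]
All assumptions of Theorem~\ref{thm:main}\eqref{it:drop} hold. The maps $f_j$ and $f_{ji}$ share a fixed point only for $\wvec_j=(\pm1,0)^T$, and then $A_{jij}=0\neq A_{jji}$. The identity $f_{jjij}=f_{jijj}$ does hold, but these maps are constant and contribute nothing to the series in \eqref{eq:aff} for $t>0$. This is why Lemma~\ref{lem:overlap} passes to an iterate of $f_i$ and avoids the bad point.
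\end{remark}

\begin{thebibliography}{99}

\bibitem{ACT}
G.~N. Arzhantseva, C.~H. Cashen and J.~Tao.
Growth tight actions.
\emph{Pacific J. Math.} 278 (2015), 1--49.

\bibitem{BHR}
B.~B\'ar\'any, M.~Hochman and A.~Rapaport.
Hausdorff dimension of planar self-affine sets and measures.
\emph{Invent. Math.} 216 (2019), 601--659.

\bibitem{BK}
B.~B\'ar\'any and V.~K\"ortv\'elyesi.
On the dimension of planar self-affine sets with non-invertible maps.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, published online 2023, doi:10.1017/prm.2023.94.
Numbering and comments refer to arXiv:2302.13037.

\bibitem{Falconer}
K.~J. Falconer.
The Hausdorff dimension of self-affine fractals.
\emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

\bibitem{Feng}
D.-J. Feng.
Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices.
\emph{Israel J. Math.} 170 (2009), 355--394.

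\bibitem{FK}
D.-J. Feng and A.~K\"aenm\"aki.
Equilibrium states of the pressure function for products of matrices.
\emph{Discrete Contin. Dyn. Syst.} 30 (2011), 699--708.

\bibitem{Hochman}
M.~Hochman.
On self-similar sets with overlaps and inverse theorems for entropy.
\emph{Ann. of Math. (2)} 180 (2014), 773--822.

\bibitem{HochmanRd}
M.~Hochman.
On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$.
arXiv:1503.09043.

\bibitem{Hutchinson}
J.~E. Hutchinson.
Fractals and self-similarity.
\emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{KM}
A.~K\"aenm\"aki and I.~D. Morris.
Structure of equilibrium states on self-affine sets and strict monotonicity of affinity dimension.
\emph{Proc. Lond. Math. Soc. (3)} 116 (2018), 929--956.

\bibitem{KN}
A.~K\"aenm\"aki and P.~Nissinen.
Non-invertible planar self-affine sets.
\emph{Math. Proc. Cambridge Philos. Soc.}, published online 2024; arXiv:2205.07351.

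\bibitem{KK}
S.~Kittle and C.~Kogler.
The exact overlaps conjecture for self-similar measures on the real line.
Preprint, 2026, arXiv:2610.10511.

\bibitem{Mattila}
P.~Mattila.
\emph{Geometry of sets and measures in Euclidean spaces}.
Cambridge University Press, 1995.

\bibitem{OpenAI}
OpenAI.
The entropy-rate dimension formula for self-similar measures on the line.
Preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Sambusetti}
A.~Sambusetti.
Growth tightness of free and amalgamated products.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 35 (2002), 477--488.

\end{thebibliography}

\end{document}
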